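\documentclass[a4paper,12pt]{article}

\usepackage{amsfonts,amsthm,amsmath,amssymb}

\title{Continuous densities for randomly perturbed self-similar measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\maketitle

\begin{abstract}
We prove that a Bernoulli convolution with i.i.d., absolutely continuous contraction ratios almost surely has a H\"older continuous density whenever the geometric mean of the ratios exceeds $1/2$. More generally, we determine exactly when a self-similar measure on the line with random multiplicative errors has a continuous density. In the plane we obtain H\"older densities for all orthogonal projections simultaneously.
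\end{abstract}

\section{Introduction}

This paper is about self-similar measures whose contraction ratios are multiplied, in each generation, by one random error shared by all the cylinders. The model was introduced by Peres, Simon and Solomyak in \cite{PSS}. Its basic example is the random Bernoulli convolution, the distribution of $\sum_n \pm r_1\cdots r_n$ for fair random signs and a fixed realization of i.i.d.\ ratios $r_n$ with geometric mean $\lambda$. For constant ratios $r_n=\lambda$, the measure is absolutely continuous for almost every $\lambda>1/2$ by \cite{So}; see \cite{Sh} for $L^q$ densities in this range and continuous densities for $\lambda>1/\sqrt2$.

We want to know when the random measure has a continuous density, and when its support contains an interval. In \cite{PSS} the threshold for absolute continuity was found; for the Bernoulli convolution it is $\lambda=1/2$. Continuity was obtained there only for considerably larger $\lambda$. The best result known to us is that of Baker, Koivusalo, Troscheit and Zhang \cite{BKTZ}: for ratios uniformly distributed in an interval and $\lambda>2/\pi$, the Fourier transform is integrable, so the density is continuous and the support has interior points. This left both questions open for $1/2<\lambda\le 2/\pi$. Much more is known when different cylinders are randomized independently, see \cite{PR}, \cite{SS}, \cite{DSSS} and \cite{BR}.

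We answer both questions for all $\lambda$, and also for systems with arbitrary digits, weights and unequal ratios. The scheme is the one Peres and Rams \cite{PR} used for fractal percolation. One shows that the contribution of a single scale to the density is small at a fixed point, with a probability so close to 1 that the estimate holds on a fine net of points and directions, and Lipschitz continuity extends it to the rest. In \cite{PR} that probability comes from Hoeffding's inequality and independence between cylinders, which our model lacks. We get it from a moment of very high order, estimated by two counting lemmas familiar from the theory of random sign matrices \cite{KKS}. The method needs fresh randomness in every generation and gives nothing for constant ratios.

\section{Notation and results}

Let $\F$ be $\R$ or $\C$. If $\F=\R$, let $G=\R\setminus\{0\}$; if $\F=\C$, let $G$ be either $\C\setminus\{0\}$ or the unit circle. The errors $y=(y_1,y_2,\ldots)$ are i.i.d.\ random elements of $G$. We assume that their distribution is absolutely continuous with respect to the Haar measure of $G$, that $\log|y_1|$ is integrable, and that $E\log|y_1|=0$. The last condition is only a normalization. We put
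\[
a_0=1,\qquad a_n=y_1\cdots y_n,
\]
so that $\frac1n\log|a_n|\to0$ almost surely.

Fix $m\ge2$, distinct digits $d_1,\ldots,d_m\in\F$, nonzero ratios $\lambda_1,\ldots,\lambda_m\in\F$ and a positive probability vector $(p_1,\ldots,p_m)$ with $\sum p_i\log|\lambda_i|<0$. Let the letters $i_1,i_2,\ldots$ be chosen according to $(p_i)$, independently of each other and of $y$, and let
\begin{equation}\label{eq:X}
X=\sum_{n\ge0} d_{i_{n+1}}\,\lambda_{i_1}\cdots\lambda_{i_n}\,a_n .
\end{equation}
Our random measure $\mu=\mu_y$ is the conditional distribution of $X$ given $y$. Denoting the shift by $\sigma$, we see that $\mu_y$ is the average, with weights $p_i$, of the images of $\mu_{\sigma y}$ under the maps $x\mapsto d_i+\lambda_iy_1x$. If all $|\lambda_i|<1$, then the values of \eqref{eq:X} over all sequences of letters form a compact set $K=K_y$, the support of $\mu$.

The {\it random Bernoulli convolution} with geometric mean $\lambda\in(0,1)$ is the case $\F=\R$, $m=2$, $d_i=\pm1$, $p_i=1/2$, $\lambda_i=\lambda$. Its ratios are $r_n=\lambda y_n$.

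\begin{thm}\label{thm:main}
Let $\F=\R$. If $p_i<|\lambda_i|$ for every $i$, then almost surely $\mu$ is absolutely continuous and its density is locally H\"older continuous. Otherwise, almost surely $\mu$ has no locally bounded density.

In particular, the random Bernoulli convolution almost surely has a H\"older continuous density if $\lambda>1/2$, and has no bounded density if $\lambda\le1/2$.
\end{thm}

\begin{cor}\label{cor:int}
Let $\F=\R$ and $\max|\lambda_i|<1$. Almost surely, $K$ is the closure of its interior if $\sum|\lambda_i|>1$, and $K$ has Lebesgue measure zero if $\sum|\lambda_i|\le1$.
\end{cor}

As in \cite{PR}, the proof handles a continuum of parameters at once. For $z\in\C$ we write $\pi_\theta(z)=\re(e^{-i\theta}z)$.

\begin{thm}\label{thm:proj}
Let $\F=\C$ and $p_i<|\lambda_i|<1$ for every $i$. Then almost surely the image of $\mu$ under $\pi_\theta$ is absolutely continuous for every $\theta$, with a density that is H\"older continuous jointly in the point and in $\theta$.
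\end{thm}

\begin{thm}\label{thm:sum}
Let $\mu,\mu'$ be independent random Bernoulli convolutions with supports $K,K'$ and geometric means $\lambda,\lambda'$. If
\begin{equation}\label{eq:dims}
\frac{\log2}{\log(1/\lambda)}+\frac{\log2}{\log(1/\lambda')}>1,
\end{equation}
then almost surely, for every $\theta\ne0$, the image of $\mu\times\mu'$ under $(x,x')\mapsto x+\theta x'$ has a H\"older continuous density. In particular, $K+\theta K'$ contains an interval.
\end{thm}

\begin{rem}
When the ratios lie in $(0,1/2)$, the sets $K,K'$ are central Cantor sets and the left side of \eqref{eq:dims} is the sum of their dimensions. Thus Theorem \ref{thm:sum} is a random version of the conjecture of Palis \cite{P}, which was proved for generic nonlinear Cantor sets in \cite{MY}. The perturbed system of Sinai studied in \cite{PSS} is, up to an affine map, the case $d_i=\lambda_i=1\pm a$, $p_i=1/2$, $0<a<1$; its density is continuous exactly when $a<1/2$. Our H\"older exponents are nonrandom but very small, and we do not expect them to be optimal.
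\end{rem}

Section 3 contains the probabilistic estimate and the passage from one point to all points. In Section 4 we apply them to Bernoulli convolutions and their sums. Arbitrary weights and ratios are treated in Section 5.

\section{Large deviation estimates for the smoothed measure}

We write $e(x)=e^{2\pi ix}$ and $\hat\nu(\xi)=\int e(-\xi x)\,d\nu(x)$. Fix an even Schwartz function $\varphi$ with $0\le\hat\varphi\le1$, such that $\hat\varphi=1$ on $[-1,1]$ and $\hat\varphi=0$ outside $[-2,2]$. Define $\psi_R$ by $\hat\psi_R(\xi)=\hat\varphi(\xi/R)-\hat\varphi(2\xi/R)$. Then $\psi_R$ is real, $|\hat\psi_R|\le1$, and $\hat\psi_R$ vanishes unless $R/2\le|\xi|\le2R$. For every probability measure $\nu$ on $\R$ we have, in the sense of distributions,
\begin{equation}\label{eq:LP}
\nu=\nu*\varphi+\sum_{R=2,4,8,\ldots}\nu*\psi_R .
\end{equation}
We are going to show that $\nu*\psi_R(x)$ is small outside an event whose probability is a large negative power of $R$.

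The first step is to separate the rough size of the errors from their fine randomness. Fix $\epsilon\in(0,1/4)$ and call $\ell_n=\lfloor\epsilon^{-1}\log|y_n|\rfloor$ the {\it label} of $y_n$. We denote by $P^\ell$, $E^\ell$ the probability and expectation conditioned on all the labels. Under $P^\ell$ the errors are still independent and absolutely continuous. Since $\epsilon E\ell_1\ge-\epsilon$, the law of large numbers gives, for almost every $\ell$, a constant $c(\ell)>0$ such that
\begin{equation}\label{eq:b}
|a_n|\ge b_n:=c(\ell)e^{-2\epsilon n}\qquad\text{for all } n\ge0 .
\end{equation}
Given $H$, an index $n$ is {\it regular} if $n\ge1$ and $|\ell_n|,|\ell_{n+1}|\le H$. Almost surely the regular indices have asymptotic density $P(|\ell_1|\le H)^2$, which tends to 1 as $H\to\infty$.

\begin{lem}\label{lem:osc}
For fixed $\epsilon,H$ and every $\eta\in(0,1)$ there exists $\Lambda(\eta)\ge1$ such that the following holds for almost every $\ell$. Let $z_n\in\F$ be numbers for which $\sum z_na_n$ converges $P^\ell$-almost surely, and let $S$ be a finite set of regular indices with $|z_n|b_n\ge\Lambda(\eta)$ for $n\in S$. Then
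\[
\Bigl|E^\ell\, e\Bigl(\re\sum_n z_na_n\Bigr)\Bigr|\le\eta^{\sharp S}.
\]
\end{lem}

\begin{proof}
Put $w_n=y_ny_{n+1}$. Under $P^\ell$ the pair $(y_n,w_n)$ has a density on $G\times G$, so the distribution of $y_n$ given $w_n$ is almost surely absolutely continuous on $G$. Its Fourier transform, as a function on $\F$, therefore vanishes at infinity. This is the Riemann--Lebesgue lemma, except when $G$ is the circle; there it holds for smooth densities by stationary phase, and for all densities by approximation in $L^1$. Hence
\[
g_n=\sup_{t\in\F,\ |t|\ge\Lambda}\bigl|E^\ell\bigl(e(\re\, ty_n)\,\big|\,w_n\bigr)\bigr|
\]
tends to 0 almost surely as $\Lambda\to\infty$. The number $E^\ell g_n$ depends only on $\Lambda$ and on $(\ell_n,\ell_{n+1})$, and for regular $n$ there are finitely many such pairs. By dominated convergence we can choose $\Lambda$ so that $E^\ell g_n\le\eta^2$ for all regular $n$.

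Take $S'\subset S$ with $\sharp S'\ge\sharp S/2$ and no two consecutive elements. Condition on $w_n$ for $n\in S'$ and on $y_n$ for $n\notin S'\cup(S'+1)$. This determines $a_n$ for all $n\notin S'$. For $n\in S'$ we have $z_na_n=(z_na_{n-1})y_n$, where the first factor is determined and has modulus at least $\Lambda$ by \eqref{eq:b}. The variables $y_n$, $n\in S'$, are conditionally independent, so the conditional expectation of $e(\re\sum z_na_n)$ has modulus at most $\prod_{n\in S'}g_n$. These $g_n$ are independent, and the expectation of their product is at most $\eta^{2\sharp S'}$.
\end{proof}

Next come the counting lemmas. Fix a finite set $\D$ in a Euclidean space, with $D=\sharp\D\ge2$. Let $\gamma>0$ be the smallest nonzero difference between corresponding coordinates of two elements of $\D$. For a nonempty $\D'\subset\D$, $\xi\in\R^q$ and $t>0$ we set
\[
Q(\D',\xi,t)=P\Bigl(\Bigl\|\sum_{r=1}^q\xi_rU_r\Bigr\|_\infty\le t\Bigr),
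\]
where $U_1,\ldots,U_q$ are independent and uniform in $\D'$. By the $j$-th {\it row} we mean the vector in $\R^q$ formed by the $j$-th coordinates of $U_1,\ldots,U_q$. Part i) below is Odlyzko's observation \cite{O}, and part ii) comes from the Littlewood--Offord theorem of Erd\H os \cite{E}.

\begin{lem}\label{lem:count}
The following statements hold.
\begin{itemize}
\item[i)] If $V\subset\R^q$ is a subspace of codimension $h$, then the probability that all the rows lie in $V$ is at most $(\sharp\D')^{-h}$.
\item[ii)] If $\sharp\D'\ge2$, $\min_r|\xi_r|\ge R/2$ and $t<\gamma R/4$, then $Q(\D',\xi,t)\le(D/q)^{1/2}$.
\end{itemize}
\end{lem}

\begin{proof}
A vector in $V$ is determined by a fixed set of $q-h$ of its coordinates. Once the corresponding $U_r$ are chosen, there is at most one possibility for each of the other $h$. This proves i).

The theorem of Erd\H os says that if $n$ real numbers have modulus at least 1, then their sum with independent fair signs lies in a given open interval of length 2 with probability at most $\binom n{\lfloor n/2\rfloor}2^{-n}\le(n+1)^{-1/2}$. Choose $u,u'\in\D'$ which differ in some coordinate $j$. Condition on the set $J=\{r:U_r\in\{u,u'\}\}$ and on $U_r$ for $r\notin J$. The $j$-th coordinate of $\sum\xi_rU_r$ is then a constant plus $\sum_{r\in J}\pm\xi_r(u_j-u_j')/2$, with each term of modulus at least $\gamma R/4$. Thus $Q\le E(\sharp J+1)^{-1/2}$. Since $\sharp J$ is binomial with $q$ trials and success probability at least $2/D$, we have $E(\sharp J+1)^{-1}\le D/q$. The Cauchy--Schwarz inequality gives ii).
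\end{proof}

Fix also a function $\Lambda:(0,1)\to[1,\infty)$, and let $M\ge1$. We say that a random probability measure $\nu$ on $\R$ is {\it $M$-admissible} if there is a countable, nonrandom family of nonempty sets $\D_k\subset\D$ and numbers $s_k>0$ with two properties. First, for all $\eta\in(0,1)$, $q\ge1$ and $\xi\in\R^q$,
\begin{equation}\label{eq:A}
\Bigl|E\prod_{r=1}^q\hat\nu(\xi_r)\Bigr|\le\prod_k\min\bigl\{1,\ Q(\D_k,\xi,\Lambda(\eta)/s_k)+\eta\bigr\}.
\end{equation}
Second, writing $n_k=\sharp\D_k$, for all $t>0$,
\begin{equation}\label{eq:B}
\prod_{k:\,s_k>t}n_k^{-(1-2\epsilon)}\le Mt .
\end{equation}
One should think of $\nu$ as the distribution of a series whose $k$-th term has size at least $s_k$ and $n_k$ equally likely values. Then \eqref{eq:B} says that the similarity dimension exceeds 1.

\begin{prop}\label{prop:mom}
There exist an even integer $q=q(\D,\epsilon)$ and a constant $C=C(\D,\epsilon,\Lambda)$ such that for every $M$-admissible $\nu$, every $x\in\R$ and every $R\ge2$,
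\[
E\,(\nu*\psi_R(x))^q\le CM^{(1+\epsilon)q}R^{-7}.
\]
\end{prop}

\begin{proof}
Outline of the proof: the moment is at most the integral of the right side of \eqref{eq:A} over a set of volume about $R^q$. Lemma \ref{lem:count} i) shows that a power of the integrand slightly smaller than 1 already compensates for this volume, whatever $q$ is. Lemma \ref{lem:count} ii) shows that the remaining small power is uniformly tiny when $q$ is large.

Let $B=8/\epsilon$. Choose an even $q\ge B$ with $2(D/q)^{1/2}\le D^{-B}$, and then $0<\eta\le(D/q)^{1/2}$ so small that
\begin{equation}\label{eq:eta}
(n^{-h}+\eta)^{1-\epsilon}\le n^{-(1-2\epsilon)h}\qquad\text{for } 2\le n\le D,\ 1\le h\le q .
\end{equation}
Write $\Lambda=\Lambda(\eta)$, and let $\Phi(\xi)$ denote the right side of \eqref{eq:A}. By Fourier inversion,
\begin{equation}\label{eq:mom}
E\,(\nu*\psi_R(x))^q\le\int_\Omega\Phi(\xi)\,d\xi,\qquad \Omega=\{\xi: R/2\le|\xi_r|\le2R\text{ for all } r\}.
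\end{equation}

We first integrate $\Phi^{1-\epsilon}$. Let $\Gamma\subset\R$ consist of $0$, $1$ and all the coordinates of the elements of $\D$. The finite set $\Gamma^q$ spans $\R^q$ and contains every possible row. Given $\xi$, choose a basis $v_1,\ldots,v_q$ from $\Gamma^q$ greedily: $v_r$ minimizes $|\langle v,\xi\rangle|$ among the $v\in\Gamma^q$ outside the span of $v_1,\ldots,v_{r-1}$. The numbers $t_r=|\langle v_r,\xi\rangle|$ are nondecreasing. Every $v\in\Gamma^q$ with $|\langle v,\xi\rangle|\le t$ lies in the span of $\{v_r:t_r\le t\}$, which has codimension $h(t)=\sharp\{r:t_r>t\}$. By Lemma \ref{lem:count} i),
\[
Q(\D_k,\xi,\Lambda/s_k)\le n_k^{-h(\Lambda/s_k)}.
\]
We apply \eqref{eq:eta} to the factors of $\Phi$ with $n_k\ge2$ and $h(\Lambda/s_k)\ge1$, and bound the other factors by 1. Together with \eqref{eq:B} this gives
\[
\Phi(\xi)^{1-\epsilon}\le\prod_kn_k^{-(1-2\epsilon)h(\Lambda/s_k)}
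=\prod_{r=1}^q\ \prod_{k:\,s_kt_r>\Lambda}n_k^{-(1-2\epsilon)}
\le\prod_{r=1}^q\min\Bigl\{1,\frac{M\Lambda}{|\langle v_r,\xi\rangle|}\Bigr\}.
\]
The basis depends on $\xi$, but $\Gamma^q$ contains only finitely many bases. We sum over all of them, and for each one we use the $\langle v_r,\xi\rangle$ as new coordinates. They are bounded by $CR$ on $\Omega$, so
\begin{equation}\label{eq:int}
\int_\Omega\Phi^{1-\epsilon}\,d\xi\le C\Bigl(\int_{-CR}^{CR}\min\{1,M\Lambda/|t|\}\,dt\Bigr)^q\le C(M\log R)^q .
\end{equation}

Now we bound $\Phi$ pointwise on $\Omega$. Put $t_0=4\Lambda/(\gamma R)$. If $s_k>t_0$ and $n_k\ge2$, then by Lemma \ref{lem:count} ii) the $k$-th factor of $\Phi$ is at most
\[
2(D/q)^{1/2}\le D^{-B}\le n_k^{-(1-2\epsilon)B}.
\]
If $n_k=1$, the last expression equals 1 and is again an upper bound. So \eqref{eq:B} yields $\Phi\le(Mt_0)^B$, that is,
\begin{equation}\label{eq:sup}
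\sup_\Omega\Phi^\epsilon\le C(M/R)^8 .
\end{equation}
By \eqref{eq:mom}, \eqref{eq:int} and \eqref{eq:sup}, the moment is at most $CM^{q+8}R^{-8}(\log R)^q$. As $8\le\epsilon q$, the assertion follows.
\end{proof}

The decay $R^{-7}$ is enough for the net argument of \cite{PR}. We state the result for mixtures, as this will be needed in the last section.

\begin{cor}\label{cor:net}
Let $\Theta$ be a compact interval, possibly a single point, and let $\nu^\theta$, $\theta\in\Theta$, be random probability measures on $\R$. Assume that:
\begin{itemize}
\item[i)] almost surely, the $\nu^\theta$ are the images of one probability measure under maps $Z_\theta$ with $|Z_\theta-Z_{\theta'}|\le A|\theta-\theta'|$, where $A$ is a finite random constant;
\item[ii)] $\nu^\theta=\int\nu^\theta_\tau\,d\mathsf m(\tau)$ for a nonrandom probability measure $\mathsf m$, where $\nu^\theta_\tau$ is $M(\tau)$-admissible (with $\D,\epsilon,\Lambda$ independent of $\tau,\theta$) and $\int M^{1+\epsilon}d\mathsf m<\infty$.
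\end{itemize}
Then almost surely every $\nu^\theta$ has a density $f(\cdot,\theta)$, and $f$ is locally H\"older continuous on $\R\times\Theta$, with an exponent depending only on $\D$ and $\epsilon$.
\end{cor}

\begin{proof}
Put $F_R(x,\theta)=\nu^\theta*\psi_R(x)$. Since $|\psi_R'|\le CR^2$, assumption i) shows that $F_R$ is Lipschitz with constant $C(1+A)R^2$. Fix an integer $T$, and let $\mathcal N_R$ be an $R^{-3}$-dense subset of $[-T,T]\times\Theta$ with at most $CR^6$ points. Summing the bound of Proposition \ref{prop:mom} over $\mathcal N_R$ and taking the $q$-th root, we get
\[
E\max_{(x,\theta)\in\mathcal N_R}|\nu^\theta_\tau*\psi_R(x)|\le CM(\tau)^{1+\epsilon}R^{-1/q}.
\]
Integration in $\tau$ gives $E\max_{\mathcal N_R}|F_R|\le CR^{-1/q}$. Let $\beta=1/(2q)$. By Markov's inequality and the Borel--Cantelli lemma, almost surely $\max_{\mathcal N_R}|F_R|\le R^{-\beta}$ for all large dyadic $R$. The Lipschitz bound then gives a finite random $C'$ such that, for all dyadic $R$,
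\[
\sup_{[-T,T]\times\Theta}|F_R|\le C'R^{-\beta}.
\]
Hence the series \eqref{eq:LP} for $\nu^\theta$ converges uniformly on $[-T,T]\times\Theta$, and its sum is a density of $\nu^\theta$ there. At two points a distance $\delta$ apart, the values of $F_R$ differ by at most a random constant times $\min\{R^{-\beta},R^2\delta\}$. The sum of these minima over dyadic $R$ is $O(\delta^{\beta/(2+\beta)})$. Finally, $\nu^\theta*\varphi(x)$ is Lipschitz in $(x,\theta)$, and $T$ was arbitrary.
\end{proof}

\section{Bernoulli convolutions and their sums}

Let $\mu$ be the random Bernoulli convolution with geometric mean $\lambda$. Given $\epsilon$, choose $H$ so that the regular indices have density greater than $1-\epsilon$, and take $\Lambda$ from Lemma \ref{lem:osc}. We fix a typical sequence of labels and work with $P^\ell$. For every regular $n$ let
\[
\D_n=\D=\{-1,1\},\qquad s_n=\lambda^nb_n .
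\]

\begin{lem}\label{lem:bern}
With these data, $\mu$ satisfies \eqref{eq:A}. Moreover, there is $M=M(\ell)$ such that for $0<t\le1$,
\begin{equation}\label{eq:alpha}
\prod_{n\ \mathrm{regular}:\ s_n>t}2^{-(1-2\epsilon)}\le Mt^\alpha,\qquad
\alpha=\frac{(1-2\epsilon)(1-\epsilon)\log2}{\log(1/\lambda)+2\epsilon}.
\end{equation}
\end{lem}

\begin{proof}
Take independent fair signs $U_{n,r}$, $n\ge0$, $1\le r\le q$. The product $\prod_r\hat\mu(\xi_r)$ is the average over these signs of $e(\sum_nz_na_n)$, where
\[
z_n=-\lambda^n\sum_{r=1}^q\xi_rU_{n,r}.
\]
Call a regular index $n$ {\it active} if $|\sum_r\xi_rU_{n,r}|>\Lambda(\eta)/s_n$. This depends on the signs but not on the errors, and it implies $|z_n|b_n\ge\Lambda(\eta)$. For fixed signs, Lemma \ref{lem:osc} bounds $|E^\ell e(\sum z_na_n)|$ by $\eta$ raised to the number of active indices. The indices are active independently of each other, with probabilities $1-Q_n$, where $Q_n=Q(\D_n,\xi,\Lambda(\eta)/s_n)$. Averaging over the signs, we obtain the bound $\prod_n(Q_n+(1-Q_n)\eta)$, which implies \eqref{eq:A}.

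We have $s_n>t$ exactly when $n<\log(c(\ell)/t)/(\log(1/\lambda)+2\epsilon)$. Among the first $n$ indices at least $(1-\epsilon)n-C(\ell)$ are regular, and \eqref{eq:alpha} follows.
\end{proof}

Suppose that $\lambda>1/2$. For small $\epsilon$ we have $\alpha\ge1$, so \eqref{eq:B} holds; for $t>1$ it is trivial. Thus $\mu$ is admissible under $P^\ell$. Corollary \ref{cor:net}, with a single $\theta$ and a single $\tau$, shows that $\mu$ has a H\"older continuous density $P^\ell$-almost surely. This is true for almost every $\ell$, and so the positive part of Theorem \ref{thm:main} holds for Bernoulli convolutions.

\begin{proof}[Proof of Theorem \ref{thm:sum}]
As $\mu'$ is symmetric, it is enough to consider $\theta\in\Theta=[1/T,T]$ for each integer $T$. Let $\nu^\theta$ be the measure in the statement. By \eqref{eq:dims} we can choose $\epsilon$ so that the exponents in \eqref{eq:alpha} for $\mu$ and $\mu'$ satisfy $\alpha+\alpha'\ge1$. Condition on both sequences of labels; the measures $\mu,\mu'$ remain independent. We have $\hat\nu^\theta(\xi)=\hat\mu(\xi)\hat\mu'(\theta\xi)$, so the expectation in \eqref{eq:A} splits into two factors.

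By Lemma \ref{lem:bern}, $\nu^\theta$ satisfies \eqref{eq:A} for the union of the two families of indices, with the scales $s_n$ and $s_n'/T$ and with the larger of the two functions $\Lambda$. Multiplying the two estimates \eqref{eq:alpha} gives \eqref{eq:B}, with $M$ independent of $\theta\in\Theta$. Assumption i) of Corollary \ref{cor:net} holds because $K'$ is bounded, and the theorem follows.
\end{proof}

\section{General case}

When the ratios $\lambda_i$ differ, $\mu$ is not an infinite convolution. We write it as a mixture of infinite convolutions by recording how many times each letter occurs in consecutive blocks, a device taken from \cite{GSSY}. Some components of the mixture are very irregular, so we must keep track of their constants $M$. This section treats $\F=\R$ and $\F=\C$ together; in the real case only $\theta=0$ is used, and $\pi_0$ is the identity.

Assume that $p_i<|\lambda_i|$ for all $i$. Choose $\epsilon\in(0,1/4)$ and then an integer $N$ such that
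\begin{equation}\label{eq:kappa}
\kappa:=(N+1)^m\Bigl(m^{2\epsilon}e^{3\epsilon}\max_i\frac{p_i}{|\lambda_i|^{1+\epsilon}}\Bigr)^N\le\frac14 .
\end{equation}
For $k\ge0$, the $k$-th {\it block} consists of the indices $kN\le n<(k+1)N$. It is {\it regular} if all its indices are regular. Let $I_k$ be the number of irregular blocks among the blocks $0,\ldots,k-1$. We take $H$ so large that almost surely
\begin{equation}\label{eq:irr}
m^{NI_k}\le2^k\qquad\text{for all large } k .
\end{equation}
We take $\Lambda$ from Lemma \ref{lem:osc}, fix a typical sequence of labels, and work with $P^\ell$.

To a word $u\in\{1,\ldots,m\}^N$ we assign the vector
\[
\Delta(u)=\bigl(d_{u_1},\ \lambda_{u_1}d_{u_2},\ \ldots,\ \lambda_{u_1}\cdots\lambda_{u_{N-1}}d_{u_N}\bigr)\in\F^N,
\]
with coordinates $\Delta_0(u),\ldots,\Delta_{N-1}(u)$. The map $\Delta$ is injective, since two different words give different coordinates at the first place where they differ. Let $\D$ be its range, regarded as a subset of $\R^N$ or $\R^{2N}$.

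The {\it type} of a word is the list of the numbers of occurrences of the letters in it. There are at most $(N+1)^m$ types. The products $\prod p_{u_j}$ and $\prod\lambda_{u_j}$ depend only on the type $\omega$ of $u$; we denote them by $p(\omega)$ and $\lambda(\omega)$. If $n(\omega)$ is the number of words of type $\omega$, then a random word has this type with probability $n(\omega)p(\omega)$.

Let $u^k=(i_{kN+1},\ldots,i_{kN+N})$, let $\tau_k$ be its type, and let $\mathsf m$ be the distribution of $\tau=(\tau_0,\tau_1,\ldots)$. With $L_k=\lambda(\tau_0)\cdots\lambda(\tau_{k-1})$, formula \eqref{eq:X} becomes
\[
X=\sum_{k\ge0}L_k\sum_{j=0}^{N-1}\Delta_j(u^k)\,a_{kN+j}.
\]
For $\mathsf m$-almost every $\tau$ the sequence $L_k$ tends to 0 exponentially fast. Given $\tau$, the vectors $\Delta(u^k)$ are independent, and $\Delta(u^k)$ is uniform in a set $\D_k\subset\D$ with $n_k=n(\tau_k)$ elements. Let $\nu^\theta_\tau$ be the distribution of $\pi_\theta(X)$ given $y$ and $\tau$. Then $\nu^\theta=\int\nu^\theta_\tau\,d\mathsf m(\tau)$ is the image of $\mu$ under $\pi_\theta$. We put
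\[
s_k=|L_k|\,b_{(k+1)N},\qquad
M_k=\frac1{s_k}\prod_{\substack{l<k\\ l\text{ regular block}}}n_l^{-(1-2\epsilon)},\qquad
M(\tau)=\max\bigl\{1,\sup_kM_k\bigr\}.
\]

\begin{prop}\label{prop:gen}
We have $\int M^{1+\epsilon}d\mathsf m<\infty$. For $\mathsf m$-almost every $\tau$ and every $\theta$, the measure $\nu^\theta_\tau$ is $M(\tau)$-admissible under $P^\ell$.
\end{prop}

\begin{proof}
The types are independent and $b_{(k+1)N}=b_Ne^{-2\epsilon Nk}$. So $\int M_k^{1+\epsilon}d\mathsf m$ equals $b_N^{-1-\epsilon}$ times a product of $k$ factors, one for each of the preceding blocks. A regular block contributes
\[
e^{2\epsilon(1+\epsilon)N}\sum_\omega n(\omega)^{1-(1-2\epsilon)(1+\epsilon)}\,\frac{p(\omega)}{|\lambda(\omega)|^{1+\epsilon}} .
\]
Here $2\epsilon(1+\epsilon)\le3\epsilon$, the exponent of $n(\omega)$ is $\epsilon+2\epsilon^2\le2\epsilon$, and $n(\omega)\le m^N$. Hence this factor is at most $\kappa$. For an irregular block the exponent of $n(\omega)$ is 1, and the factor is at most $m^N\kappa$. By \eqref{eq:kappa} and \eqref{eq:irr},
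\[
\int M^{1+\epsilon}d\mathsf m\le1+b_N^{-1-\epsilon}\sum_{k\ge0}\kappa^km^{NI_k}<\infty .
\]

We now check admissibility for the family $(\D_k,s_k)$ indexed by the regular blocks. Given $t>0$, let $k$ be the first block, regular or not, with $s_k\le t$. It exists because $s_k\to0$. All earlier blocks have $s_l>t$, so the product in \eqref{eq:B} is at most $M_ks_k\le M(\tau)t$.

For \eqref{eq:A}, take $q$ independent copies $u^{k,1},\ldots,u^{k,q}$ of each word $u^k$, conditioned on its type. The product $\prod_r\hat\nu^\theta_\tau(\xi_r)$ is the average over these words of $e(\re\sum_nz_na_n)$, where
\[
z_{kN+j}=-e^{-i\theta}L_k\sum_{r=1}^q\xi_r\Delta_j(u^{k,r}).
\]
Call a regular block $k$ active if $\|\sum_r\xi_r\Delta(u^{k,r})\|_\infty>\Lambda(\eta)/s_k$. An active block contains a regular index $n$ with $|z_n|\ge\Lambda(\eta)/b_{(k+1)N}$, and hence with $|z_n|b_n\ge\Lambda(\eta)$. For fixed words, Lemma \ref{lem:osc} therefore gives a factor $\eta$ for every active block. The blocks are active independently, with probabilities $1-Q(\D_k,\xi,\Lambda(\eta)/s_k)$. Averaging over the words as in Lemma \ref{lem:bern}, we get \eqref{eq:A}.
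\end{proof}

Proposition \ref{prop:gen} is assumption ii) of Corollary \ref{cor:net}. For $\F=\R$ we take $\Theta=\{0\}$, and assumption i) is trivial. For $\F=\C$ we take $\Theta=[0,2\pi]$, and assumption i) holds with $A=\max_{z\in K}|z|$. Since $\ell$ was an arbitrary typical sequence of labels, this proves Theorem \ref{thm:proj} and the first assertion of Theorem \ref{thm:main}.

It remains to prove the negative statements. Let $\F=\R$. Then $\log|a_n|$ is a nondegenerate random walk with mean zero, so it is unbounded below by the Chung--Fuchs theorem \cite{CF}. Thus the stopping times
\[
T_k=\min\{n:|a_n|\le1/k\}
\]
are almost surely finite, and $\sigma^{T_k}y$ has the same distribution as $y$.

Suppose that $p_i\ge|\lambda_i|$ for some $i$; in particular $|\lambda_i|<1$. Let $x_y=d_i\sum_n\lambda_i^na_n$ and
\[
W(y)=\sup_{\rho>0}\rho^{-1}\mu_y([x_y-\rho,x_y+\rho])\in(0,\infty].
\]
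If $\mu_y$ has a locally bounded density, then $W(y)<\infty$. The map $x\mapsto d_i+\lambda_iy_1x$ sends $x_{\sigma y}$ to $x_y$, so
\[
W(y)\ge\frac{p_i}{|\lambda_iy_1|}W(\sigma y)\ge\frac{W(\sigma y)}{|y_1|}.
\]
Iterating, we get $W(\sigma^{T_k}y)\le W(y)/k$. For every finite $w$ it follows that $P(W\le w)\le P(W\le w/k)$, and the right side tends to 0 as $k\to\infty$. Hence $W=\infty$ almost surely, which completes the proof of Theorem \ref{thm:main}.

\begin{proof}[Proof of Corollary \ref{cor:int}]
The set $K_y$ is the union of $m^n$ similar copies of $K_{\sigma^ny}$, with ratios $\lambda_{i_1}\cdots\lambda_{i_n}a_n$. Their diameters are at most $2\max|d_i|\sum_{l\ge n}(\max|\lambda_i|)^l|a_l|$, which tends to 0.

If $\sum|\lambda_i|>1$, we apply Theorem \ref{thm:main} with $p_i=|\lambda_i|/\sum_j|\lambda_j|$. Almost surely every $K_{\sigma^ny}$ supports a continuous probability density and so contains an interval. Therefore the interior of $K_y$ is dense in $K_y$.

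If $\sum|\lambda_i|\le1$, then $\mathrm{Leb}(K_y)\le\mathrm{Leb}(K_{\sigma^{T_k}y})/k$. The right side tends to 0 in probability, so $\mathrm{Leb}(K_y)=0$ almost surely.
\end{proof}

\end{document}
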